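\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}
\DeclareMathOperator{\scn}{sc}
\DeclareMathOperator{\tr}{tr}

\title{Superconcentrators with few edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\scn(N)$ be the least number of edges in an $N$-superconcentrator, and let $\sigma:=\limsup_{N\to\infty}\scn(N)/N$. Valiant showed in 1975 that $\sigma$ is finite, and Lev and Valiant showed in 1983 that $\sigma\ge5$. A series of constructions led to the bound $\sigma\le 28$ of Sch\"oning in 2006 and to the bound $\sigma\le25.3$ of Kolmogorov and Rol\'inek in 2014. We prove that $\sigma\le16.25$.
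\end{abstract}

\section{Introduction}

An {\em $N$-superconcentrator} is an acyclic digraph with $N$ {\em inputs} of indegree $0$ and $N$ other vertices, the {\em outputs}, of outdegree $0$, in which for every $k\le N$ any $k$ inputs are joined to any $k$ outputs, in some order, by $k$ vertex-disjoint paths. We write $\scn(N)$ for the least number of edges in such a digraph, and $\sigma$ for the optimal {\em density} $\limsup_{N\to\infty}\scn(N)/N$.

Valiant~\cite{V} discovered that $\sigma<\infty$, and the problem of finding $\sigma$ has been open ever since. Pippenger~\cite{P} proved $\sigma\le39$. The bound was lowered to $38.5$ by Chung~\cite{C}, to $36$ by Bassalygo~\cite{Ba}, and to $34$ by Sch\"oning~\cite{S1}. Alon and Capalbo~\cite{AC} found a new recursion and used it to build explicit superconcentrators of density $44$. With random graphs in this recursion, Sch\"oning~\cite{S2} reached $28$, and Yuan and Kan~\cite{YK} modified it to get $27.4136$. To our knowledge, the best upper bound so far is the following.

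\begin{theo}[Kolmogorov and Rol\'inek~\cite{KR}]\label{old}
$\sigma\le25.3$.
\end{theo}

In the other direction, Lev and Valiant~\cite{LV} proved $\sigma\ge5$. We do not determine $\sigma$, but we remove more than $44\%$ of the interval between these two bounds.

\begin{theo}\label{main}
$\scn(N)\le\frac{65}{4}N+O(\log N)$. In particular, $\sigma\le16.25$.
\end{theo}

Our network has the same layout as that of Alon and Capalbo: two bipartite graphs, a sparse fixed graph between them, and a smaller superconcentrator attached to the fixed graph. We use a different fixed graph, which allows the smaller superconcentrator to have $N/5$ inputs instead of $N/2$.

The proofs in~\cite{AC,KR,S2} rest on expansion properties of each bipartite graph separately. We instead count the vertex cuts that could make the whole network fail. We count only extremal cuts, which satisfy extra local conditions (see Section~\ref{obs}), and we divide the first moment by the number of witnesses that each such cut produces. These two ways of sharpening a first moment were used for independent sets in random regular graphs by McKay~\cite{M} and by Balogh, Kostochka and Liu~\cite{BKL}. The numerical part of the proof consists of seven $4\times4$ matrices and sixteen values of explicit functions.

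\section{Preliminaries}

\subsection{Notation}
All paths are directed, and $[m]=\{1,\dots,m\}$. We allow parallel edges, since deleting repeated edges destroys no path. For a statement $\mathcal S$, the number $\mathbf 1[\mathcal S]$ is $1$ if $\mathcal S$ holds and $0$ otherwise. Inequalities between vectors or matrices are meant entrywise.

Let $H(x)=-x\ln x-(1-x)\ln(1-x)$, with $H(0)=H(1)=0$. We use the standard estimate (see~\cite[Chapter 10, Lemma 7]{MS})
\begin{equation}\label{ent}
\frac{e^{mH(j/m)}}{\sqrt{8j}}\le\binom mj\le e^{mH(j/m)}\qquad(1\le j\le m).
\end{equation}

\subsection{The network}
Let $n\ge2$ and $N=5n$. Put
$$X'=\{x^i_j: i\in\mathbb Z_n,\ j\in[5]\},\qquad Y'=\{y^i_j: i\in\mathbb Z_n,\ j\in[5]\},\qquad M=X'\cup Y'.$$
The ten vertices with superscript $i$ form {\em block} $i$. For each $i\in\mathbb Z_n$ we place the following $15$ edges on $M$ (see Figure~\ref{fig}):
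\begin{itemize}
\item[E1.] $x^i_j\to x^i_{j+1}$ and $y^i_j\to y^i_{j+1}$ for $j\in[4]$;
\item[E2.] $x^i_4\to x^{i+1}_5$ and $y^i_1\to y^{i+1}_2$;
\item[E3.] $x^i_1\to y^i_2$, \ $x^i_2\to y^i_1$, \ $x^i_3\to y^i_3$, \ $x^i_4\to y^i_5$, \ $x^i_5\to y^i_4$.
\end{itemize}
The edges of type E3 form a perfect matching from $X'$ to $Y'$. Let
$$P=\{x^i_5:i\in\mathbb Z_n\}\qquad\text{and}\qquad Q=\{y^i_1:i\in\mathbb Z_n\}.$$

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.9]
\foreach \j in {1,...,5}{
 \node[circle,draw,inner sep=1.5pt] (x\j) at (2*\j,2) {$x^i_{\j}$};
 \node[circle,draw,inner sep=1.5pt] (y\j) at (2*\j,0) {$y^i_{\j}$};}
\foreach \j/\k in {1/2,2/3,3/4,4/5}{\draw[->] (x\j)--(x\k); \draw[->] (y\j)--(y\k);}
\foreach \j/\k in {1/2,2/1,3/3,4/5,5/4}{\draw[->] (x\j)--(y\k);}
\node (a) at (10,3.3) {$x^{i+1}_5$};
\node (b) at (4,-1.3) {$y^{i+1}_2$};
\draw[->] (x4)--(a);
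\draw[->] (y1)--(b);
\end{tikzpicture}
\caption{The edges of types E1--E3 that start in block $i$.}\label{fig}
\end{figure}

Let $X$ and $Y$ be two further sets of $N$ vertices each. We attach them using the bipartite form of the configuration model of Bollob\'as~\cite{Bo}. Choose uniformly and independently two bijections
$$X\times[5]\to X'\times[5]\qquad\text{and}\qquad Y\times[5]\to Y'\times[5].$$
The elements of $\{v\}\times[5]$ are the {\em points} of $v$. Each pair of points matched by the first bijection gives an edge from $X$ to $X'$. Each pair matched by the second gives an edge from $Y'$ to $Y$.

\begin{defn}
$G_n$ is the resulting random digraph on $X\cup M\cup Y$. If $\Sigma$ is an $n$-superconcentrator, then $G_n*\Sigma$ is obtained from disjoint copies of $G_n$ and $\Sigma$ by identifying the inputs of $\Sigma$ with $P$ and its outputs with $Q$. The inputs of $G_n*\Sigma$ are the vertices of $X$, and its outputs are those of $Y$.
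\end{defn}

By construction,
\begin{equation}\label{edges}
|E(G_n)|=25n+15n+25n=65n.
\end{equation}
Every edge inside $X'$ or inside $Y'$ increases the subscript, no edge leads back to $X'$ from $Y'$ or from the other vertices of $\Sigma$, and every edge leaving $Y'$ ends in $Y$. So $G_n*\Sigma$ is acyclic.

\begin{remk}\label{sym}
Let $G_n^-$ be obtained from $G_n$ by reversing all edges, exchanging $X$ and $Y$ by a fixed bijection, and exchanging the names $x^i_j$ and $y^{-i}_{6-j}$. This operation preserves each of the edge sets E1, E2, E3 and exchanges $P$ with $Q$. Hence $G_n^-$ has the same distribution as $G_n$.
\end{remk}

\section{Tight obstructions}\label{obs}

\begin{defn}
An {\em obstruction} in $G_n$ is a triple $(A,B,C)$ with $A\subseteq X$, $B\subseteq Y$ and $C\subseteq M$ such that $|C|<\min\{|A|,|B|\}$ and $C$ meets every path of $G_n$ from $A$ to $B\cup P$.
\end{defn}

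\begin{lemma}\label{menger}
Let $\Sigma$ be an $n$-superconcentrator. If neither $G_n$ nor $G_n^-$ has an obstruction, then $G_n*\Sigma$ is an $N$-superconcentrator.
\end{lemma}

\begin{proof}
Suppose it is not. By Menger's theorem there are $X_0\subseteq X$ and $Y_0\subseteq Y$ of the same size $k$, and a set $D$ of fewer than $k$ vertices that meets all paths from $X_0$ to $Y_0$ in $G_n*\Sigma$. Let $A=X_0\setminus D$, $B=Y_0\setminus D$, $C_0=D\cap M$ and $D_0=D\setminus V(G_n)$. Then
\begin{equation}\label{size}
|C_0|+|D_0|<k-|D\cap X_0|-|D\cap Y_0|\le\min\{|A|,|B|\}.
\end{equation}
In the digraph $G_n-C_0$, let $P_0$ be the set of vertices of $P$ reachable from $A$, and let $Q_0$ be the set of vertices of $Q$ from which $B$ is reachable. There are $\min\{|P_0|,|Q_0|\}$ disjoint paths from $P_0$ to $Q_0$ in $\Sigma$, and their inner vertices lie outside $G_n$. Each of them meets $D_0$, since otherwise it would extend to a path from $A$ to $B$ avoiding $D$. Thus $\min\{|P_0|,|Q_0|\}\le|D_0|$.

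If $|P_0|\le|D_0|$, then $(A,B,C_0\cup P_0)$ is an obstruction in $G_n$ by~\eqref{size}. If $|Q_0|\le|D_0|$, then in the same way $(B,A,C_0\cup Q_0)$ gives an obstruction in $G_n^-$.
\end{proof}

\begin{defn}
Let $1\le k\le N$. A {\em tight obstruction of order $k$} is a quadruple $(A,B,C,L)$ with $A\subseteq X$, $B\subseteq Y$ and $|A|=|B|=k$ that has the following properties.
\begin{itemize}
\item[T1.] $C$ and $L$ are disjoint subsets of $M$, $|C|=k-1$, and $L\cap P=\emptyset$.
\item[T2.] No edge goes from $L$ to $B$.
\item[T3.] For $v\in M$, let $e(v)$ be the number of edges from $A\cup L$ to $v$. Then $e(v)=0$ for $v\notin L\cup C$, $e(v)\ge1$ for $v\in L$, and $e(v)\ge2$ for $v\in C$.
\end{itemize}
\end{defn}

For such a quadruple, a path that starts in $A$ and avoids $C$ stays inside $A\cup L\cup(Y\setminus B)$. So $(A,B,C)$ is an obstruction. The next lemma is a converse.

\begin{lemma}\label{tight}
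If $G_n$ has an obstruction, then it has a tight obstruction.
\end{lemma}

\begin{proof}
For an obstruction $(A,B,C)$, let $L$ be the set of vertices of $M$ reachable from $A$ in $G_n-C$. Let $k-1$ be the least size of $C$ over all obstructions. Since we may shrink $A$ and $B$, there are obstructions with $|A|=|B|=k$ and $|C|=k-1$. Among these, choose one with $|L|$ smallest. Then T1, T2 and the first two parts of T3 follow from the definition of $L$.

Let $v\in C$. If $e(v)=0$, then $(A,B,C-v)$ is an obstruction, contrary to the choice of $k$. Suppose $e(v)=1$, and let $u\to v$ be the only edge from $A\cup L$ to $v$. Every out-neighbor of $(A\cup L)-u$ then lies in $L\cup(C-v)\cup(Y\setminus B)$.

If $u\in A$, it follows that $(A-u,B,C-v)$ is an obstruction, again contrary to the choice of $k$. If $u\in L$, it follows that $(A,B,C-v+u)$ is an obstruction in which only vertices of $L-u$ are reachable in $M$. This contradicts the minimality of $|L|$. Hence $e(v)\ge2$.
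\end{proof}

\section{Setting up the proof}

\subsection{A probabilistic statement}
Let $\pi_k$ be the probability that $G_n$ has a tight obstruction of order $k$. We will deduce Theorem~\ref{main} from the following.

\begin{theo}\label{tech}
$\sum_{k=1}^N\pi_k\to0$ as $n\to\infty$.
\end{theo}

Small and large orders are excluded by ordinary expansion estimates, of the kind used in~\cite{Ba,KR,P}. We therefore postpone the proof of the next lemma to Appendix~2.

\begin{lemma}\label{ends}
The sum of $\pi_k$ over all $k\le0.07N$ and all $k\ge0.68N$ tends to $0$ as $n\to\infty$.
\end{lemma}

\subsection{Counting tight obstructions}
Fix positive numbers $s,t,\lambda$, and put
\begin{equation}\label{par}
\begin{gathered}
\alpha=(1+s)^5,\qquad \beta=(1+t)^{-5},\qquad \gamma=\alpha-1,\\
r_0=1+\lambda(\gamma-5s),\qquad r_1=\lambda\gamma,\qquad r_2=\lambda\alpha.
\end{gathered}
\end{equation}
Let $L\subseteq M\setminus P$ and $v\in M$. The number $m$ of in-neighbors of $v$ in $L$ is $0$, $1$ or $2$, and it does not depend on the random bijections. Define the {\em weight} $w_L(v)$ by the table
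\begin{equation}\label{weights}
\begin{array}{l|ccc}
 & m=0 & m=1 & m=2\\ \hline
v\in X'\cap L & \gamma & \alpha & \alpha\\
v\in X'\setminus L & r_0 & r_1 & r_2\\
v\in Y'\cap L & 0 & \beta & \beta\\
v\in Y'\setminus L & 1 & 0 & \lambda
\end{array}
\end{equation}
and let
$$Z=\sum_{L\subseteq M\setminus P}\ \prod_{v\in M}w_L(v).$$

\begin{lemma}\label{count}
For all integers $1\le b\le k\le N$,
$$\pi_k\le\frac1{\binom kb}\cdot\frac{\binom Nk\binom Nb}{\binom{5N}{5k}\binom{5N}{5b}}\cdot\frac{(1+t)^{5N}}{s^{5k}\,t^{5b}\,\lambda^{k-1}}\cdot Z.$$
\end{lemma}

\begin{proof}
A {\em witness} is a quadruple $(A,B_0,C,L)$ with $A\subseteq X$, $|A|=k$, $B_0\subseteq Y$, $|B_0|=b$ that satisfies T1--T3 with $B_0$ in place of $B$. Let $W$ be the number of witnesses. A tight obstruction of order $k$ gives one witness for each $b$-subset of $B$. By Markov's inequality, $\pi_k\le\mathbb EW/\binom kb$. We bound $\mathbb EW$ in four steps.
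\begin{enumerate}
\item There are $\binom Nk\binom Nb$ choices of $A$ and $B_0$. Fix one of them.

\item The image $J$ of $A\times[5]$ under the first bijection is a uniformly random $5k$-subset of $X'\times[5]$. Condition T3 depends only on $(J,C,L)$. Indeed, $e(v)=m+d$, where $m$ is as in~\eqref{weights} and $d$ is the number of points of $v$ in $J$. In particular, $d=0$ for $v\in Y'$.

Call a triple $(J,C,L)$ {\em admissible} if $J\subseteq X'\times[5]$, the sets $C\subseteq M$ and $L\subseteq M\setminus P$ are disjoint, and T3 holds with $e(v)=m+d$. Here $J$ and $C$ may have any size.

\item Let $z=|L\cap Y'|$. Condition T2 says that the image of $B_0\times[5]$ under the second bijection avoids the $5z$ points of $L\cap Y'$. This event is independent of $J$, and its probability is
$$\binom{5N-5z}{5b}\Big/\binom{5N}{5b}\le\frac{(1+t)^{5N}\beta^z}{t^{5b}\binom{5N}{5b}}.$$

\item We have
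\begin{equation}\label{gf}
\sum_{(J,C,L)\text{ admissible}}s^{|J|}\lambda^{|C|}\beta^{|L\cap Y'|}=Z.
\end{equation}
To see this, fix $L$. The remaining choices are made separately at each vertex $v$. For $v\in X'$, the sum of $s^d$ over all sets of $d$ points of $v$ is $\alpha$. It is $\gamma$ if we require $d\ge1$, and $\gamma-5s$ if we require $d\ge2$. For $v\in L$ we need $m+d\ge1$, which gives the first row of~\eqref{weights}. For $v\notin L$, either $v\notin C$ and $m=d=0$, or $v\in C$ and $m+d\ge2$, and the latter carries a factor $\lambda$. This gives the second row. The same rules with $d=0$, and with a factor $\beta$ for $v\in L$, give the last two rows.
\end{enumerate}
By~\eqref{gf}, the sum of $\beta^{|L\cap Y'|}$ over the admissible triples with $|J|=5k$ and $|C|=k-1$ is at most $s^{-5k}\lambda^{1-k}Z$. Each $J$ has probability $1/\binom{5N}{5k}$, so Steps 1--3 give the stated bound.
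\end{proof}

We now express $Z$ through a $4\times4$ matrix. For $j\in\{0,1\}$, define
$$K_0=\beta^j,\qquad K_1=\beta^2(\beta+j\lambda),\qquad K_2=K_1+\lambda K_0,\qquad
(\omega_0,\omega_1)=\begin{cases}(r_0,r_1)&\text{if }j=0,\\(\gamma,\alpha)&\text{if }j=1.\end{cases}$$
For the same $j$ and for $\eta\in\{0,1\}$, let
$$U_\eta=r_0\omega_0K_\eta+\gamma\omega_1K_{\eta+1},\qquad V_\eta=r_1\omega_0K_\eta+\alpha\omega_1K_{\eta+1},$$
and put
\begin{equation}\label{R}
\begin{aligned}
R_{00}(j)&=r_0^2U_0+\gamma r_1\beta U_1, &\qquad R_{01}(j)&=\beta\gamma\bigl(r_0\beta V_1+\alpha(\beta V_1+\lambda V_0)\bigr),\\
R_{10}(j)&=r_0^2\beta U_1+\gamma r_1(\beta U_1+\lambda U_0), & R_{11}(j)&=\beta\gamma(r_0+\alpha)(\beta V_1+\lambda V_0).
\end{aligned}
\end{equation}
Let $T=T(s,t,\lambda)$ be the matrix with rows and columns indexed by $(0,0),(1,0),(0,1),(1,1)$, in this order, and with entries
\begin{equation}\label{T}
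T_{(p,q),(j,q')}=r_{p+j}\,R_{qq'}(j).
\end{equation}

\begin{lemma}\label{trace}
$Z=\tr T^n$.
\end{lemma}

\begin{proof}
Let $p_i=\mathbf 1[x_4^{i-1}\in L]$ and $q_i=\mathbf 1[y_1^{i-1}\in L]$. The only edges between different blocks are those of type E2. Hence the product of the weights in block $i$ depends only on $(p_i,q_i)$ and on the part of $L$ in block $i$. Fix $(p_i,q_i)=(p,q)$, and sum this product over all choices of that part with $(p_{i+1},q_{i+1})=(j,q')$. It suffices to show that the result is~\eqref{T}. We omit the superscript $i$ and consider only nonzero terms.

The vertex $x_5$ is not in $L$ and has $p+j$ in-neighbors in $L$, so it contributes $r_{p+j}$. The only in-neighbor of $y_1$ is $x_2$. Therefore $\mathbf 1[x_2\in L]=q'$, and $y_1$ contributes $\beta^{q'}$.

Next let $m=|L\cap\{y_2,x_3\}|$, and sum over the choices for $y_3,y_4,y_5$. Since $x_5\notin L$, the vertices $y_3$ and $y_4$ are both in $L$ or both outside it. The first case requires $m\ge1$ and contributes $\beta^2(\beta+j\lambda)$. The second contributes $\beta^j$, $0$ or $\lambda\beta^j$ for $m=0,1,2$, respectively. The total is $K_m$.

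The vertex $x_4$ contributes $\omega_0$ if $x_3\notin L$, and $\omega_1$ if $x_3\in L$. Let $\eta=\mathbf 1[y_2\in L]$. Summing over the two choices for $x_3$, we find that $x_3,x_4,y_3,y_4,y_5$ together contribute $U_\eta$ if $q'=0$, and $V_\eta$ if $q'=1$.

Finally, $x_1$ and $x_2$ together contribute $r_0^2$, $\gamma r_1$, $r_0\gamma$ or $\gamma\alpha$, according as $L\cap\{x_1,x_2\}$ is $\emptyset$, $\{x_1\}$, $\{x_2\}$ or $\{x_1,x_2\}$. The vertex $y_2$ has $q+q'+\mathbf 1[x_1\in L]$ in-neighbors in $L$. This is the one vertex with three in-neighbors in $M$. When all three are in $L$, T3 allows the same options as for two, so $m=2$ in~\eqref{weights} is to be read as ``at least two''. Summing over the choices for $x_1$ and $y_2$ gives the four expressions in~\eqref{R}.
\end{proof}

\begin{lemma}\label{rate}
Fix $s,t,\lambda,\Lambda>0$ and $0<\rho<1$, and suppose that $T\mathbf u\le\Lambda\mathbf u$ for some vector $\mathbf u$ with positive entries. Let
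\begin{equation}\label{kappa}
\kappa=-H(\rho)-5\ln s-5\rho\ln t-\ln\lambda,\qquad \kappa_0=5\ln(1+t)+\tfrac15\ln\Lambda,
\end{equation}
and
$$E(a)=4H(a)+4H(\rho a),\qquad F(a)=\kappa a+\kappa_0-E(a).$$
Then, uniformly for $0.07N\le k\le0.68N$,
$$\pi_k\le\exp\bigl(NF(k/N)+O(\log N)\bigr).$$
\end{lemma}

\begin{proof}
The entries of $T$ are nonnegative, so $T^n\mathbf u\le\Lambda^n\mathbf u$. Thus each diagonal entry of $T^n$ is at most $\Lambda^n$, and $Z\le4\Lambda^{N/5}$ by Lemma~\ref{trace}. Let $a=k/N$ and $b=\lfloor\rho k\rfloor$. By~\eqref{ent}, the logarithms of
$$\binom kb,\qquad \binom Nk\Big/\binom{5N}{5k},\qquad \binom Nb\Big/\binom{5N}{5b}$$
are $NaH(\rho)$, $-4NH(a)$ and $-4NH(\rho a)$, respectively, up to an error $O(\log N)$. Substituting these into Lemma~\ref{count} proves the lemma.
\end{proof}

It remains to cover $[0.07,0.68]$ by finitely many intervals $[a_-,a_+]$ and to find, for each of them, parameters that satisfy the hypothesis of Lemma~\ref{rate} and give
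\begin{equation}\label{goal}
F(a)\le-0.006\qquad\text{for all }a\in[a_-,a_+].
\end{equation}

\section{Proof of~\eqref{goal}}

We use the seven intervals and parameter sets of Table~\ref{t1}. All numbers in this table are exact.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c|c}
\hline
Case & $[a_-,a_+]$ & $s$ & $t$ & $\lambda$ & $\rho$ & $\Lambda$ & $\mathbf u$\\ \hline
1 & $[0.07,0.115]$ & 0.3 & 0.09 & 0.012 & 0.5 & 1.27 & $(1,0.112,0.29,0.081)$\\
2 & $[0.115,0.15]$ & 0.4 & 0.19 & 0.017 & 0.7 & 1.47 & $(1,0.2,0.158,0.106)$\\
3 & $[0.15,0.19]$ & 0.48 & 0.265 & 0.018 & 0.75 & 1.65 & $(1,0.229,0.122,0.088)$\\
4 & $[0.19,0.24]$ & 0.6 & 0.36 & 0.015 & 0.8 & 1.92 & $(1,0.26,0.111,0.079)$\\
5 & $[0.24,0.33]$ & 0.9 & 0.57 & 0.007 & 0.85 & 2.28 & $(1,0.275,0.1,0.066)$\\
6 & $[0.33,0.48]$ & 1.4 & 1 & 0.004 & 0.9 & 4.93 & $(1,0.41,0.191,0.108)$\\
7 & $[0.48,0.68]$ & 2.5 & 2 & 0.0025 & 0.95 & 139 & $(1,0.71,0.59,0.425)$\\ \hline
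\end{tabular}
\caption{The parameters.}\label{t1}
\end{table}

\begin{claim}\label{c1}
In each of the seven cases, $T\mathbf u\le\Lambda\mathbf u$.
\end{claim}

\begin{proof}
The entries of $T$ are rational numbers given by~\eqref{par}, \eqref{R} and~\eqref{T}. Appendix~1 lists a matrix $\overline T\ge T$ for each case, and multiplying out gives $\overline T\mathbf u\le\Lambda\mathbf u$.

For instance, in Case 3 we have $\alpha\approx7.10082$, $\beta\approx0.30871$, $(r_0,r_1,r_2)\approx(1.06661,0.10981,0.12781)$, and
$$(R_{00},R_{10},R_{01},R_{11})\approx\begin{cases}(1.3302,\ 0.0504,\ 0.2257,\ 0.2307)&\text{for }j=0,\\(4.1905,\ 1.0406,\ 9.3121,\ 9.3763)&\text{for }j=1.\end{cases}$$
Here $\overline T\mathbf u\le(1.644,\ 0.3766,\ 0.2007,\ 0.1447)$, while $\Lambda\mathbf u=(1.65,\ 0.37785,\ 0.2013,\ 0.1452)$.
\end{proof}

\begin{claim}\label{c2}
In each of the seven cases, \eqref{goal} holds.
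\end{claim}

\begin{proof}
Since $H$ is concave, $F$ is convex. Its maximum on $[a_-,a_+]$ is therefore $F(a_-)$ or $F(a_+)$. Table~\ref{t2} in Appendix~1 shows that all fourteen of these values are at most $-0.006$.
\end{proof}

\section{Completing the proofs of Theorems~\ref{tech} and~\ref{main}}

By Lemma~\ref{rate} and Claims~\ref{c1} and~\ref{c2},
$$\sum_{0.07N\le k\le0.68N}\pi_k\le N\exp\bigl(-0.006N+O(\log N)\bigr)\to0.$$
With Lemma~\ref{ends}, this proves Theorem~\ref{tech}.

By Theorem~\ref{tech}, Lemma~\ref{tight} and Remark~\ref{sym}, with probability $1-o(1)$ neither $G_n$ nor $G_n^-$ has an obstruction. So by Lemma~\ref{menger} and~\eqref{edges}, there is $n_0\ge2$ such that
$$\scn(5n)\le65n+\scn(n)\qquad\text{for all }n\ge n_0.$$
Deleting one input and one output from an $N$-superconcentrator leaves an $(N-1)$-superconcentrator, so $\scn$ is nondecreasing. Hence for every integer $N\ge5n_0$,
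$$\scn(N)\le65\lceil N/5\rceil+\scn(\lceil N/5\rceil).$$
After $i$ applications of this inequality the argument of $\scn$ is $\lceil N/5^i\rceil$, and it falls below $5n_0$ after $\ell=O(\log N)$ applications. Therefore
$$\scn(N)\le65\sum_{i=1}^{\ell}\Bigl(\frac N{5^i}+1\Bigr)+\scn(5n_0)\le\frac{65}4N+O(\log N).$$
This proves Theorem~\ref{main}.

\section*{Appendix 1: Tables for Claims~\ref{c1} and~\ref{c2}}

The matrix $\overline T_c$ is an entrywise upper bound for $T$ in Case $c$.
{\small
$$\overline T_1=\begin{pmatrix}
1.1183&0.1612&0.2456&0.7132\\
0.0359&0.2207&0.0079&0.9761\\
0.2281&0.0869&0.2470&0.7160\\
0.0074&0.1189&0.0080&0.9799\end{pmatrix}\qquad
\overline T_2=\begin{pmatrix}
1.2618&0.3227&0.2342&0.9278\\
0.0903&0.3964&0.0168&1.1397\\
0.0735&0.1035&0.2378&0.9335\\
0.0053&0.1271&0.0171&1.1467\end{pmatrix}$$
$$\overline T_3=\begin{pmatrix}
1.4189&0.4603&0.2408&1.0227\\
0.1461&0.5357&0.0248&1.1903\\
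0.0538&0.1143&0.2462&1.0298\\
0.0056&0.1331&0.0254&1.1986\end{pmatrix}\qquad
\overline T_4=\begin{pmatrix}
1.6231&0.6258&0.2760&1.1765\\
0.2105&0.6917&0.0358&1.3005\\
0.0546&0.1257&0.2823&1.1835\\
0.0071&0.1390&0.0367&1.3082\end{pmatrix}$$
$$\overline T_5=\begin{pmatrix}
1.9047&0.8424&0.3542&1.4431\\
0.2792&0.8778&0.0520&1.5038\\
0.0617&0.1250&0.3586&1.4469\\
0.0091&0.1302&0.0526&1.5078\end{pmatrix}\qquad
\overline T_6=\begin{pmatrix}
3.626&2.002&1.216&2.221\\
0.887&2.027&0.298&2.250\\
0.317&0.365&1.222&2.225\\
0.078&0.370&0.299&2.254\end{pmatrix}$$
$$\overline T_7=\begin{pmatrix}
72.59&44.31&37.66&28.22\\
41.74&44.39&21.66&28.28\\
31.50&21.83&37.74&28.27\\
18.11&21.88&21.71&28.32\end{pmatrix}$$}

\begin{table}[ht]
\centering
\begin{tabular}{c|r|c|c|c|c|c}
\hline
Case & $\kappa\le$ & $\kappa_0\le$ & $E(a_-)\ge$ & $E(a_+)\ge$ & $F(a_-)\le$ & $F(a_+)\le$\\ \hline
1 & $15.7695$ & 0.4788 & 1.6213 & 2.3074 & $-0.038$ & $-0.015$\\
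2 & $13.8578$ & 0.9469 & 2.5473 & 3.0345 & $-0.006$ & $-0.008$\\
3 & $12.1051$ & 1.2756 & 3.0976 & 3.5827 & $-0.006$ & $-0.007$\\
4 & $10.3401$ & 1.6680 & 3.6495 & 4.1607 & $-0.016$ & $-0.011$\\
5 & $7.4550$ & 2.4203 & 4.2278 & 4.9103 & $-0.018$ & $-0.029$\\
6 & $3.5141$ & 3.7849 & 4.9698 & 5.5048 & $-0.025$ & $-0.033$\\
7 & $-2.0809$ & 6.4800 & 5.5264 & 5.1069 & $-0.045$ & $-0.041$\\ \hline
\end{tabular}
\caption{Bounds for the constants in~\eqref{kappa} and for $E$ and $F$ at the ends of the intervals.}\label{t2}
\end{table}

\section*{Appendix 2: Proof of Lemma~\ref{ends}}

Let
$$\varphi_1(x)=-4H(x)+\tfrac15H(5x)+25xH(\tfrac15),\qquad \varphi_2(x)=-4H(x)+H(2x)+10x\ln2,$$
and let $c_1=0.07$ and $c_2=1/6$.

\begin{claim}\label{c3}
For $i=1,2$, \ $\sum_{1\le j\le c_iN}j^2e^{N\varphi_i(j/N)}\to0$ as $N\to\infty$.
\end{claim}

\begin{proof}
The second derivatives
$$\varphi_1''(x)=\frac4{x(1-x)}-\frac1{x(1-5x)},\qquad \varphi_2''(x)=\frac4{x(1-x)}-\frac2{x(1-2x)}$$
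are positive on $(0,3/19)$ and on $(0,1/3)$, respectively. Moreover, $\varphi_i(0)=0$, $\varphi_1(0.07)<-0.009$ and $\varphi_2(1/6)<-0.01$. By convexity, $\varphi_i(x)\le-0.06x$ on $[0,c_i]$, so the $j$th term of the sum is at most $j^2e^{-0.06j}$.

As $x\to0$, we have $\varphi_1(x)=3x\ln x+O(x)$ and $\varphi_2(x)=2x\ln x+O(x)$. Hence for fixed $j$ the $j$th term tends to $0$. The claim follows by dominated convergence.
\end{proof}

Since $\binom{5N}{5j}\ge\binom Nj^5$, estimate~\eqref{ent} gives
\begin{equation}\label{ratio}
\binom Nj\Big/\binom{5N}{5j}\le\binom Nj^{-4}\le64j^2e^{-4NH(j/N)}.
\end{equation}
Let $(A,B,C,L)$ be a tight obstruction of order $k$.

\medskip
{\em Case 1:} $k\le0.07N$. If an edge goes from $A$ to $x^i_j$, then $C$ meets the path $x^i_j\to\dots\to x^i_5$. So the out-neighbors of $A$ lie in at most $k-1$ blocks, and hence in some set of exactly $k$ blocks. These blocks contain $25k$ points of $X'$. By the union bound, \eqref{ent} and~\eqref{ratio},
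$$\pi_k\le\binom Nk\binom nk\binom{25k}{5k}\Big/\binom{5N}{5k}\le64k^2e^{N\varphi_1(k/N)}.$$

{\em Case 2:} $k\ge0.68N$. Let $M_1$ be the set of vertices of $X'$ with no in-neighbor in $A$, and let $M_2$ be the set of vertices of $Y'$ with no out-neighbor in $B$. At least $N-|M_1|-|M_2|$ edges of the perfect matching E3 avoid $M_1\cup M_2$. Each of them is the middle edge of a path of length three from $A$ to $B$, so it has an end in $C$. Thus $|M_1|+|M_2|\ge N-k+1$.

Put $j=\lceil(N-k+1)/2\rceil$. Then $N-k<2j$, and $1\le j\le0.16N+1\le N/6$ for large $N$. One of $M_1,M_2$ has at least $j$ vertices. So either some $j$ vertices of $X'$ have all their neighbors in $X$ inside a set of size $2j$, or the same holds for $Y'$ and $Y$. Consequently,
$$\pi_k\le2\binom Nj\binom N{2j}\binom{10j}{5j}\Big/\binom{5N}{5j}\le128j^2e^{N\varphi_2(j/N)}.$$
Each $j$ arises from at most two values of $k$.

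\medskip
In both cases, Claim~\ref{c3} shows that the sum of the $\pi_k$ tends to $0$. \qed

\end{document}
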